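\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mf}{\mathsf{Mfld}}
\newcommand{\MM}{\mathcal{M}\mathsf{fld}}
\newcommand{\Man}{\mathsf{Man}}
\newcommand{\Fol}{\mathsf{Fol}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\open}{\mathrm{open}}
\newcommand{\eps}{\varepsilon}
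\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Localizations of Categories of Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the localization of the category of tame $n$-manifolds and embeddings with respect to collar inclusions. The manifolds may carry an arbitrary local geometric structure $F$. On open manifolds, the localization is the $\infty$-category of $BF$-framed manifolds, where $BF$ is the Haefliger classifying space of $F$. As a corollary, inverting collar inclusions recovers the spaces of $C^r$ embeddings of open manifolds if and only if $r\leq 1$.
\end{abstract}

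\maketitle
\tableofcontents

\section{Introduction}

\subsection{Two Categories of Manifolds}

Fix $n\geq1$ and $r\in\{0,1,2,\dots,\infty\}$. By a manifold we mean an $n$-dimensional $C^r$ manifold without boundary, and by an embedding we mean an open $C^r$ embedding. Manifolds and embeddings form an ordinary category. If we remember the topology on the sets of embeddings, they also form an $\infty$-category.

\begin{defn}\label{def:tame}
A manifold is \textbf{open} if it has no compact component. It is \textbf{tame} if it can be written as $M=K\cup(\partial K\times[0,\infty))$, where $K$ is a compact manifold with possibly empty boundary. We then put $M_a=K\cup(\partial K\times[0,a))$ for $a>0$. A \textbf{collar inclusion} is an embedding isomorphic to one of the form $M_a\subset M$.

We write $\Mf$ for the ordinary category of tame manifolds and embeddings, and $\MM$ for the $\infty$-category with the same objects and with the embedding spaces $\Emb(M,N)$ as mapping spaces. An embedding is an \textbf{isotopy equivalence} if it is inverted by the evident functor
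\[
\gamma:\Mf\to\MM.
\]
\end{defn}

Functors on $\Mf$ are easy to write down. Factorization homology and embedding calculus, however, ask for functors on $\MM$, and these involve coherence data for all families of embeddings. If $\gamma$ were a localization, no such data would have to be supplied.

Some statements of this kind are known. The poset of finite disjoint unions of open disks in a \emph{fixed} manifold localizes to its topologically enriched counterpart (\cite[Proposition 2.19]{AF15}; see also \cite[\S3]{Wei99}). The $\infty$-category of \emph{stabilized} Liouville sectors is a localization of an ordinary category \cite{LST}. These two results are among the motivating examples of Arakawa's paper \cite{Ara23} on classification diagrams, and classification diagrams have since been applied to several categories and operads of disks \cite{Ara24,CC24,ACP26}. These results concern disks or stabilized objects, and they leave the basic case unanswered.

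\begin{qst}\label{qst}\hfill
\begin{enumerate}
\item Is the $\infty$-category of manifolds a localization of the ordinary category of manifolds?
\item If not, what is the localization? What is it when the manifolds carry a geometric structure, such as a complex structure or a metric?
\end{enumerate}
\end{qst}

\subsection{The Theorems of Haefliger, Segal, and McDuff}

Foliation theory gives some information about Question \ref{qst}. Let $G=\Emb(\R^n,\R^n)$. This topological monoid is equivalent to $O(n)$ if $r\geq1$ and to $\mathrm{Top}(n)$ if $r=0$ \cite{Kis64}. Segal \cite{Seg78} proved that the classifying space of the underlying discrete monoid $G^\delta$ is Haefliger's space $B\Gamma$, where $\Gamma$ is the groupoid of germs of local isomorphisms of $\R^n$. Carchedi \cite{Car16} generalized this to \'etale stacks. McDuff \cite{McD79,McD80} extended Segal's theorem to monoids of self-embeddings of open manifolds, which she compared with spaces of lifts of the tangent bundle to $B\Gamma$. The components of such spaces of lifts had appeared earlier in Haefliger's classification of geometric structures on open manifolds up to integrable homotopy \cite{Hae71}, which rests on work of Gromov and Phillips.

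We will use the following facts in our applications. Write $B\overline\Gamma$ for the homotopy fiber of $B\Gamma\to BG$.

\begin{thm}\label{thm:known}\hfill
\begin{enumerate}
\item \emph{(Mather, Thurston \cite{Mat71,Thu74,McD80} for $r=0$; Tsuboi \cite{Tsu89} for $r=1$.)} If $r\leq1$, then $B\overline\Gamma$ is contractible, and for every closed manifold $M$ the homotopy fiber of $B\Aut(M)^\delta\to B\Aut(M)$ is acyclic.
\item \emph{(See \cite{BH72,Bot78}.)} If $r\geq2$, the Godbillon--Vey class in $H^{2n+1}(B\Gamma;\R)$ is nonzero. In particular, $B\overline\Gamma$ is not contractible.
\item \emph{(Thurston \cite{Thu74}.)} If $r=\infty$, then $B\overline\Gamma$ is $(n+1)$-connected.
\end{enumerate}
\end{thm}

\subsection{What This Paper is About}

We answer Question \ref{qst} for all local geometric structures at once.

\begin{defn}
A \textbf{local structure} is a presheaf of spaces $F$ on the ordinary category $\Man$ of all manifolds and embeddings which satisfies descent for open covers. We write $\Mf^F\to\Mf$ for the associated right fibration. Its objects are the pairs $(M,s)$ with $M$ tame and $s\in F(M)$. The \textbf{classifying space} of $F$ is the homotopy orbit space $BF=F(\R^n)_{hG^\delta}$, regarded as a space over $BG$.
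\end{defn}

\begin{example}\label{ex}\hfill
\begin{enumerate}
\item If $F=*$, then $\Mf^F=\Mf$ and $BF=B\Gamma$.
\item Let $F(M)$ be the set of complex structures, symplectic forms, or Riemannian metrics on a smooth manifold $M$. Then $\Mf^F$ is the ordinary category of holomorphic, symplectic, or isometric embeddings, and $BF$ is the corresponding Haefliger space (Remark \ref{rem:segal}).
\item If $F(M)$ is the set of local isomorphisms $M\to\R^n$, then $BF$ is contractible.
\end{enumerate}
\end{example}

Given a map $B\to BG$, let $\MM^B$ denote the $\infty$-category of \textbf{$B$-framed manifolds} of Ayala and Francis \cite[\S2.1]{AF15}. Its objects are tame manifolds with a lift of the tangent classifier $M\to BG$ to $B$, and its mapping spaces are
\[
\Emb(M,N)\times_{\Map_{/BG}(M,N)}\Map_{/B}(M,N).
\]
The subscript ``$\open$'' will indicate the full subcategory of open manifolds. Our main result is the following.

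\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
For every local structure $F$, there is a canonical functor
\[
\Mf^F_\open\to\MM^{BF}_\open,
\]
and it exhibits its target as the localization of its source with respect to the collar inclusions.
\end{thm}

No flexibility, homogeneity, or continuity is required of $F$. Theorem \ref{thm:main} also describes the localization when closed components are allowed. Here are some consequences.
\begin{itemize}
\item The functor $\Mf_\open\to\MM_\open$ is a localization if and only if $r\leq1$ (Corollary \ref{cor:iff}). So the homotopy types of the embedding spaces of tame open topological manifolds arise formally from inverting collar inclusions. The $\infty$-category of tame open \emph{smooth} manifolds arises in the same way, provided that one starts from $C^1$ embeddings.
\item For every $r$, the $\infty$-category of tame open framed manifolds is a localization of the ordinary category of tame manifolds immersed in $\R^n$. This is the case of Example \ref{ex}(3).
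\item For $r=\infty$, the functor $\gamma$ becomes a localization after stabilizing the dimension (Corollary \ref{cor:stable}). This is a smooth counterpart of \cite{LST}.
\item For $r\leq1$, a functor from $\Mf$ to a stable $\infty$-category extends to $\MM$ as soon as isotopic embeddings induce homotopic maps, and the extension is unique (Corollary \ref{cor:coherence}). This statement includes closed manifolds.
\end{itemize}

\subsection{Outline of the Paper}

In Section \ref{sec:class}, we show that the classification diagram of $\Mf^F$ is a complete Segal space, and deduce that the localization is a right fibration over $\MM$. In Section \ref{sec:h}, we compute the fibers of this right fibration by proving an $h$-principle for arbitrary sheaves. Section \ref{sec:main} combines the two results and gives the applications.

\subsection{A Remark on Earlier Work and Scope}

The failure of $\gamma$ to be a localization for $r\geq2$ is already visible in Segal's theorem, and we claim no novelty for it. For structures defined by pseudogroups, the statement that Theorem \ref{thm:intro} makes about equivalence classes of objects is a form of Haefliger's classification. For $F=*$, the statement about automorphisms is close to McDuff's results. What we add is the determination of the whole localization, for all $r$ and all sheaves of spaces. Lemma \ref{lem:gromov} adapts Gromov's argument for passing from microflexibility to flexibility \cite[\S2.2]{Gro86}. Theorem \ref{thm:h} is an analog for isotopy of a theorem of Berwick-Evans, Boavida de Brito, and Pavlov for concordance \cite{BBP24}. We do not treat manifolds which are not tame.

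\subsection*{Notation and Terminology}

\begin{itemize}
\item Manifolds are Hausdorff and second countable. The spaces $\Emb(M,N)$ and $\Aut(M)$ carry the compact-open $C^r$ topology, and the superscript $\delta$ indicates the underlying set. We write $\Emb^\simeq(M,N)$ for the subspace of isotopy equivalences.
\item Presheaves take values in the $\infty$-category of spaces, and limits, colimits, and coends are taken there. We write $|\cC|$ for the classifying space of an $\infty$-category $\cC$, and $\cC^\simeq$ for its core.
\item $\Par$ is the category of \textbf{parameter spaces}: topological manifolds with boundary, of any dimension, and continuous maps. The \textbf{stalk} of a presheaf on $\Par$ at $p\in P$ is the colimit of its values on the open neighborhoods of $p$. We put $I=[0,1]$.
\item We use two facts about a sheaf on a finite-dimensional topological manifold with boundary. Equivalences of such sheaves are detected on stalks \cite[\S7.2]{HTT}. The space of sections over a compact subset is the colimit of the spaces of sections over its neighborhoods \cite[\S7.1.5]{HTT}; consequently, sections satisfy descent for finite covers of compact sets by compact sets.
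\end{itemize}

\section{\label{sec:class}The Classification Diagram of the Category of Manifolds}

In this section, $F$ is an arbitrary presheaf on $\Mf$. Let $\cW_F\subset\Mf^F$ be the subcategory of morphisms lying over isotopy equivalences, and put $\cL_F=\Mf^F[\cW_F^{-1}]$. The left Kan extension of $F$ along $\gamma$ is the presheaf on $\MM$ given by
\[
\gamma_!F(M)=\int^{N\in\Mf}F(N)\times\Emb(M,N).
\]

\begin{thm}\label{thm:rfib}
Let $F$ be a presheaf on $\Mf$.
\begin{enumerate}
\item The $\infty$-category $\cL_F$ is also the localization of $\Mf^F$ with respect to the collar inclusions.
\item The map $|\cW_F|\to\cL_F^\simeq$ is an equivalence.
\item The functor $\cL_F\to\MM$ is a right fibration, classified by $\gamma_!F$.
\end{enumerate}
\end{thm}

The proof relies on the localization theorem for classification diagrams, which we recall in invariant form.

\begin{thm}[{\cite[Theorem 3.8]{MG19}, \cite{Ara23,AC25}}]\label{thm:MG}
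Let $\cC$ be an $\infty$-category and let $\cW\subset\cC$ be a subcategory containing all equivalences. Define a simplicial space by
\[
N(\cC,\cW)_k=\bigl|\Fun([k],\cC)\times_{\cC^{k+1}}\cW^{k+1}\bigr|.
\]
The canonical map $N(\cC,\cW)\to\Map([\bullet],\cC[\cW^{-1}])$ is a Rezk equivalence. In particular, it is a levelwise equivalence if $N(\cC,\cW)$ is a complete Segal space.
\end{thm}

\subsection{Embedding Spaces are Colimits over Open Subsets}

For a presheaf $X$ on $\Par$, let $\Pi X$ be the realization of the simplicial space $X(\Delta^\bullet)$. The following lemma is standard.

\begin{lem}\label{lem:Pi}
The functor $\Pi$ preserves colimits and finite products, and it inverts the maps which are equivalences on all stalks.
\end{lem}

\begin{proof}
The first two claims hold because realization of simplicial spaces has these properties. The right adjoint of $\Pi$ carries a space $Y$ to $P\mapsto\Map(\Sing P,Y)$, which satisfies descent for open covers \cite{DI04}. Hence $\Pi$ inverts the maps which become equivalences after sheafification. Sheafification preserves stalks, and stalks detect equivalences of sheaves on each $P\in\Par$.
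\end{proof}

For a tame manifold $N$, let $\cW(N)$ be the poset of tame open subsets of $N$, in which $U\leq U'$ if $U\subset U'$ and the inclusion is an isotopy equivalence. For unions of disks, the next proposition goes back to Weiss \cite[\S3]{Wei99}.

\begin{prop}\label{prop:slice}
The map $|\cW(N)|\to(\MM_{/N})^\simeq$ is an equivalence.
\end{prop}

\begin{proof}
Both sides lie over $\MM^\simeq$, and the map between the fibers over $M$ is
\begin{equation}\label{eq:slice}
\colim_{U\in\cW(N)}\Emb^\simeq(M,U)\to\Emb(M,N).
\end{equation}
Choose $K$ and $M_a$ as in Definition \ref{def:tame}. Define presheaves of sets on $\Par$ by
\[
E(P)=\colim_{a\to0}C^0(P,\Emb(M_a,N)),\qquad E_U(P)=\colim_{a\to0}C^0(P,\Emb^\simeq(M_a,U)).
\]
Collar inclusions are isotopy equivalences, so \eqref{eq:slice} is obtained by applying $\Pi$ to the map $\colim_U E_U\to E$. By Lemma \ref{lem:Pi}, we may work on stalks.

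Let $e$ be a germ of a section of $E$ at $p\in P$. Each $E_U$ is a subpresheaf of $E$. The germ $e$ belongs to $E_U$ if and only if $e_p$ restricts to an isotopy equivalence $M_a\to U$ for small $a$. Indeed, $M_a$ has compact closure and $P$ is locally path connected, so after decreasing $a$ this condition persists for parameters near $p$. The fiber over $e$ is therefore the classifying space of the poset of all such $U$. By the two out of three property, this poset is ordered by inclusion. It contains $e_p(M_a)$ for all small $a$, and each of its elements contains one of these sets. It is thus cofiltered, hence weakly contractible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rfib}}

\begin{proof}[Proof of Theorem \ref{thm:rfib}]
We start with (1). Let $\Phi$ be a functor on $\Mf^F$ which inverts collar inclusions. Fix an object $(N,s)$, and give all manifolds embedded in $N$ the structure induced by $s$. Let $e_t:M\to N$ be an isotopy. If $t'$ is close to $t$, then
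\[
e_t(M_1)\subset e_{t'}(M_2)\subset e_t(M_3)\subset e_{t'}(M_4).
\]
The composite of any two consecutive inclusions is a collar inclusion, so $\Phi$ inverts all three by the two out of six property. Hence $\Phi$ inverts $e_t$ if and only if it inverts $e_{t'}$. In particular, $\Phi$ inverts every morphism lying over a self-embedding isotopic to the identity. If $f:M\to N$ has an isotopy inverse $g$, the two out of six property for $M\xrightarrow{f}N\xrightarrow{g}M\xrightarrow{f}N$ now shows that $\Phi$ inverts $f$.

For (2) and (3), put $\cC=\Mf^F$ and $\cD_k=\Fun([k],\cC)\times_{\cC^{k+1}}\cW_F^{k+1}$. Write $X_k=|\cD_k|$ and $Y_k=\Map([k],\MM)$. The functor $d_0:\cD_k\to\cD_{k-1}$ is a cocartesian fibration, with transport given by postcomposition. Since $\cC\to\Mf$ is a right fibration, the fiber of $d_0$ over a chain $(N_1,s_1)\to\dots\to(N_k,s_k)$ is $\cW(N_1)$. Proposition \ref{prop:slice} gives
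\[
X_k\simeq\colim_{\cD_{k-1}}|\cW(N_1)|\simeq\colim_{\cD_{k-1}}(\MM_{/N_1})^\simeq\simeq X_{k-1}\times_{Y_{k-1}}Y_k.
\]
The last equivalence holds because $(\MM_{/N_1})^\simeq$ is the fiber of $d_0:Y_k\to Y_{k-1}$ and colimits of spaces are universal.

By induction, evaluation at the last vertex gives $X_k\simeq X_0\times_{Y_0}Y_k$. Since $Y$ is a Segal space, so is $X$, and every morphism of $X$ is cartesian over $Y$. A morphism of $X$ is therefore invertible if and only if its image in $Y$ is. The completeness of $Y$ then implies that of $X$. By Theorem \ref{thm:MG}, we have $X_k\simeq\Map([k],\cL_F)$. The case $k=0$ is (2), and the case $k=1$ shows that $\cL_F\to\MM$ is a right fibration.

This right fibration is classified by the colimit, indexed by $\cL_F$, of the corresponding representable presheaves. Localization functors are final \cite[\S7.1]{Cis19}, so the colimit may be taken over $\Mf^F$. The result is $\gamma_!F$.
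\end{proof}

\section{\label{sec:h}An $h$-Principle for Arbitrary Sheaves}

From now on, $F$ is a local structure. The full subcategory of $\MM$ spanned by $\R^n$ is the $\infty$-groupoid $BG$; let $j$ denote its inclusion. We identify presheaves on $BG$ with spaces over $BG$. Then $j^*\Emb(-,M)$ is the tangent classifier $M\to BG$ \cite[\S2.1]{AF15}, and $j^*\gamma_!F$ is $BF\to BG$ by parts (2) and (3) of Theorem \ref{thm:rfib}. The unit $\gamma_!F\to j_*j^*\gamma_!F$ is therefore a map
\[
\sigma_M:\gamma_!F(M)\to\Map_{/BG}(M,BF)
\]
of presheaves on $\MM$. It is an equivalence for $M=\R^n$.

\begin{thm}\label{thm:h}
The presheaf $\gamma_!F$ carries finite disjoint unions to products, and $\sigma_M$ is an equivalence for every tame open manifold $M$.
\end{thm}

To prove this, we describe $\gamma_!F$ in terms of foliations and then glue along cells of positive codimension.

\subsection{The Kan Extension Classifies Foliated Families}

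\begin{defn}
Let $P\in\Par$, let $M$ and $N$ be manifolds, and let $X\subset P\times M$ be open. A map $\varphi:X\to N$ is \textbf{fiberwise \'etale} if every point of $X$ has a neighborhood $P'\times V$ on which $\varphi$ is adjoint to a continuous map $P'\to\Emb(V,N)$. We write $\varphi_p=\varphi(p,-)$.

A \textbf{foliation} $\xi$ of $X$ is a maximal collection of fiberwise \'etale maps, defined on open sets covering $X$, any two of which locally differ by a local isomorphism of their targets. These maps are called \textbf{distinguished}.

Let $X'\subset P'\times M'$ be another open set of this kind. A continuous map $f:X'\to X$ is \textbf{transverse} if $\varphi f$ is fiberwise \'etale for every distinguished $\varphi$. The maps $\varphi f$ then generate a foliation $f^*\xi$. We do not require $f$ to cover a map $P'\to P$.
\end{defn}

If $\varphi$ is fiberwise \'etale, then $(p,z)\mapsto(p,\varphi_p(z))$ is a local homeomorphism, and the local inverses $\varphi_p^{-1}$ again form fiberwise \'etale maps. This follows from invariance of domain if $r=0$ and from the inverse function theorem otherwise. We will often use the following immediate consequence of the definition.
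\begin{itemize}
\item[($\ast$)] The assignment $\varphi\mapsto\varphi_p$ is a bijection from germs at $(p,z)$ of distinguished maps into $N$ to germs at $z$ of embeddings into $N$.
\end{itemize}

Let $\Fol$ be the category whose objects are the pairs $(X,\xi)$ and whose morphisms $(X',\xi')\to(X,\xi)$ are the transverse maps with $f^*\xi=\xi'$. Taking $P$ to be a point gives a functor $\Man\to\Fol$, and the morphisms $(X,\xi)\to N$ are exactly the distinguished maps. Let $\widetilde F$ be the sheafification, for open covers, of the left Kan extension of $F$ to $\Fol$. It restricts to a sheaf $\widetilde F|_X$ on each foliated $X$.

\begin{lem}\label{lem:tilde}
For each morphism $f:X'\to X$ of $\Fol$, the map $f^{-1}(\widetilde F|_X)\to\widetilde F|_{X'}$ is an equivalence. For each manifold $M$, the map $F(M)\to\widetilde F(M)$ is an equivalence.
\end{lem}

\begin{proof}
Both claims can be checked on stalks. The resulting assertions about stalks make sense for any presheaf $F$ on $\Man$ and are stable under colimits in $F$. So we may assume that $F$ is represented by a manifold $N$. The stalk of $\widetilde F$ at $x\in X$ is then the set of germs of distinguished maps into $N$. If $\varphi$ is one distinguished map defined near $x$, this is the set of germs at $\varphi(x)$ of embeddings into $N$. Using $\varphi$ and $\varphi f$ proves the first claim, and using $\varphi=\id_M$ proves the second.
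\end{proof}

For a compact subset $K$ of a manifold $M$, define a presheaf on $\Par$ by
\[
\cG_K(P)=\colim_{V\supset K}\ \coprod_{\xi}\widetilde F(P\times V,\xi),
\]
where $V$ ranges over the open neighborhoods of $K$ and $\xi$ over the foliations of $P\times V$. Foliations and sections of $\widetilde F$ glue over open covers, and filtered colimits commute with pullbacks. Therefore
\begin{equation}\label{eq:MV}
\cG_\emptyset\simeq *,\qquad\cG_{A\cup B}\simeq\cG_A\times_{\cG_{A\cap B}}\cG_B.
\end{equation}
We call $K$ \textbf{admissible} if it has a basis of tame open neighborhoods. In this case, the value at $K$ of a presheaf on $\MM$ is defined to be the colimit of its values on these neighborhoods.

\begin{prop}\label{prop:model}
There is an equivalence $\gamma_!F(K)\simeq\Pi\cG_K$, natural in the admissible compact subset $K\subset M$.
\end{prop}

\begin{proof}
Put $E_N(P)=\colim_{V\supset K}C^0(P,\Emb(V,N))$. A family of embeddings $e:P\times V\to N$ is distinguished for a unique foliation of $P\times V$. Pulling back sections along $e$ gives a map
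\begin{equation}\label{eq:model}
\int^{N\in\Mf}F(N)\times E_N\to\cG_K.
\end{equation}
The functor $\Pi$ carries the source to $\gamma_!F(K)$. By Lemma \ref{lem:Pi}, it suffices to show that \eqref{eq:model} is an equivalence on the stalks at each $p\in P$.

Both stalks lie over the set of germs of foliations along $\{p\}\times K$. Fix such a germ $\xi$. By Lemma \ref{lem:tilde}, restriction to the parameter $p$ identifies the fiber of the target over $\xi$ with $\colim_{V\supset K}F(V)$.

The fiber over $\xi$ of the stalk of $E_N$ consists of the germs of distinguished families of embeddings. We claim that $e\mapsto e_p$ identifies this set with $\colim_{V\supset K}\Emb(V,N)^\delta$. By ($\ast$), an embedding defined near $K$ extends uniquely to a distinguished germ at each point of $\{p\}\times K$. By uniqueness, these germs glue to a distinguished map $e$ near $\{p\}\times K$. The map $(q,z)\mapsto(q,e_q(z))$ is a local homeomorphism which is injective on the compact set $\{p\}\times K$, so it is injective near this set. This proves the claim.

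Thus the map of fibers over $\xi$ is
\[
\colim_{V\supset K}\int^{N\in\Mf}F(N)\times\Emb(V,N)^\delta\to\colim_{V\supset K}F(V).
\]
We may take each $V$ to be tame, and the map is then an equivalence by the Yoneda lemma.
\end{proof}

\subsection{Deforming Transverse Maps}

In this subsection, $P$ and $T$ are cubes, $O\subset P\times\R^n$ is an open set with a foliation, and $V\subset\R^n$ is open. An equation involving $\varphi$ and asserted near a point is meant for every distinguished map $\varphi$ defined near the image of that point.

\begin{lem}\label{lem:straighten}
Let $g:T\times I\times V\to O$ be transverse and let $C\subset V$ be compact. There are $\eps>0$ and a continuous family $H_{u,\tau}\in\Aut(\R^n)$, indexed by $(u,\tau)\in T\times[0,\eps]$ and supported in a compact subset of $V$, such that $H_{u,0}=\id$ and
\[
\varphi g(u,\tau,z)=\varphi g(u,0,H_{u,\tau}(z))
\]
near every point of $T\times\{0\}\times C$.
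\end{lem}

\begin{proof}
Near each point of $T\times\{0\}\times V$, put $h_{u,\tau}=(\varphi g)_{u,0}^{-1}\circ(\varphi g)_{u,\tau}$. The germ of this map does not depend on $\varphi$. The germs therefore glue to a fiberwise \'etale map $h$ near $T\times\{0\}\times C'$, where $C'\subset V$ is a compact neighborhood of $C$. Since $h_{u,0}$ is the inclusion, $h_{u,\tau}$ is an embedding of $\inte C'$ for small $\tau$.

It remains to find $H_{u,\tau}$ which agrees with $h_{u,\tau}$ on a fixed neighborhood of $C$. If $r\geq1$, take $H=\id+\lambda\cdot(h-\id)$ for small $\tau$, where $\lambda$ is a smooth function with compact support in $\inte C'$ which equals $1$ near $C$. If $r=0$, we use the theorem of Edwards and Kirby \cite[Theorem 5.1]{EK71}. To each embedding $h:\inte C'\to\R^n$ close to the inclusion, it assigns an embedding $h'$ with the same image, which is the identity on a fixed neighborhood of $C$ and agrees with $h$ outside a fixed compact set. The assignment is continuous and fixes the inclusion. We take $H=h\circ(h')^{-1}$, extended by the identity.
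\end{proof}

\begin{lem}\label{lem:cutoff}
Let $g:T\times I\times V\to O$ be transverse, let $C\subset V$ be compact, and let $C_0,C_1\subset C$ be disjoint compact sets. There are $\eps>0$, open neighborhoods $V',V_0,V_1$ of $C,C_0,C_1$, and a transverse map $c:T\times[0,\eps]\times V'\to O$ such that
\[
c(u,\tau,z)=\begin{cases}g(u,0,z)&\text{if }\tau=0\text{ or }z\in V_0,\\ g(u,\tau,z)&\text{if }z\in V_1.\end{cases}
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:straighten} to $C_1\subset V\setminus C_0$, and consider the transverse map $g'(u,\tau,z)=g(u,0,H_{u,\tau}(z))$. Choose a continuous function $\lambda:V\to I$ which equals $i$ near $C_i$ for $i=0,1$. Let $g^P$ be the $P$-coordinate of $g$. Since $P$ is convex, we can define
\[
\pi(u,\tau,z)=\lambda(z)g^P(u,\tau,z)+(1-\lambda(z))g^P(u,0,z)\in P.
\]
At each point $w\in T\times\{0\}\times V$, there is a unique germ of a continuous map $c$ into $O$ which has $P$-coordinate $\pi$ and satisfies $c(w)=g(w)$ and $\varphi c=\varphi g'$. It is given by $c=(\pi,\varphi_\pi^{-1}\varphi g')$. These germs glue near $T\times\{0\}\times C$. The resulting map is transverse because $g'$ is, and it agrees with $g$ for $\tau=0$.

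At the points of $T\times\{0\}\times C_1$, the map $g$ has the properties which characterize $c$. At the points of $T\times\{0\}\times C_0$, so does $(u,\tau,z)\mapsto g(u,0,z)$. The lemma follows by compactness.
\end{proof}

Now write $P=Q\times I$, where $Q$ is a cube. Let $A\subset B$ be compact subsets of $\R^{n-1}=\R^{n-1}\times\{0\}\subset\R^n$, and put
\[
Z=(Q\times\{0\}\times B)\cup(P\times A).
\]

\begin{lem}\label{lem:gromov}
Suppose that $O$ contains $Z$. There are open neighborhoods $V_A\subset V_B$ of $A$ and $B$ in $\R^n$ and a transverse map $f:P\times V_B\to O$ which is the inclusion on $Q\times\{0\}\times V_B$ and on $P\times V_A$.
\end{lem}

\begin{proof}
Choose a compact neighborhood $A'$ of $A$ in $\R^{n-1}$ and $\eta>0$ such that $P\times A'\times[0,\eta]\subset O$. Apply Lemma \ref{lem:cutoff} with
\[
T=P,\quad C=A'\times[0,\eta],\quad C_0=A'\times\{\eta\},\quad C_1=A'\times\{0\},
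\]
and $g(q,t,\tau,z)=(q,\min(t+\tau,1),z)$. We obtain a transverse map $c(q,t,\tau,z)$, defined for $\tau\leq\eps$ and $z$ near $C$. For $t+\tau\leq1$, it satisfies
\[
c(q,t,\tau,z)=\begin{cases}(q,t,z)&\text{if }\tau=0\text{ or }z\text{ is near }A'\times\{\eta\},\\(q,t+\tau,z)&\text{if }z\text{ is near }A'\times\{0\}.\end{cases}
\]
Choose an integer $m\geq2$ with $1/m\leq\eps$ and $Q\times[0,1/m]\times B\subset O$. Choose a smooth function $\rho:\R^{n-1}\to\R$ with $\rho>m$ on $A$ and $\rho<1$ outside the interior of $A'$. Finally, choose a smooth function $b:\R\to[0,\eta]$ which equals $0$ near $\mathbb Z$ and $\eta$ near $\mathbb Z+\frac12$.

For $t\in I$ and $z=(x,y)\in\R^{n-1}\times\R$, put
\[
t_i=\min(t,i/m),\qquad z'=\bigl(x,\ y+mt_1\,b(\rho(x))\bigr).
\]
For $z$ in a small neighborhood $V_B$ of $B$, define
\[
f(q,t,z)=\begin{cases}
(q,t_1,z)&\text{if }\rho(x)\leq1,\\
(q,t_i,z')&\text{if }i\leq\rho(x)\leq i+\frac12,\\
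c(q,t_i,t_{i+1}-t_i,z')&\text{if }i+\frac12\leq\rho(x)\leq i+1,\\
(q,t,z)&\text{if }\rho(x)\geq m,
\end{cases}
\]
where $1\leq i\leq m-1$.

We check that adjacent formulas agree on open sets, provided that $|y|$ is small. Near $\rho(x)=i$, where $1\leq i\leq m$, we have $z'=z$, and both formulas give $(q,t_i,z)$. Near $\rho(x)=i+\frac12$, there are two cases. If $t\leq i/m$, then $t_{i+1}-t_i=0$. If $t\geq i/m$, then $mt_1=1$, so $z'$ is near $A'\times\{\eta\}$. In either case, both formulas give $(q,t_i,z')$.

Each formula is obtained from a transverse map by a continuous change of parameters and by precomposition with a family of diffeomorphisms. Hence $f$ is transverse. It is the inclusion where $t=0$ and where $\rho(x)>m$.
\end{proof}

\subsection{Restriction in Positive Codimension is a Kan Fibration}

A map $X\to Y$ of simplicial spaces is a \textbf{Kan fibration} if the maps $X_k\to X(\Lambda^k_i)\times_{Y(\Lambda^k_i)}Y_k$ are surjective on components for all horns. Realization preserves pullbacks along Kan fibrations (\cite[\S A.5]{SAG}; see also \cite{MG14}).

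\begin{prop}\label{prop:Kan}
If $A\subset B\subset\R^{n-1}\subset\R^n$ are compact, then $\cG_B(\Delta^\bullet)\to\cG_A(\Delta^\bullet)$ is a Kan fibration.
\end{prop}

\begin{proof}
Let $K\subset\R^n$ be compact and let $\Lambda$ be a topological horn. We first show that $\cG_K(\Lambda)$ is the limit of the values of $\cG_K$ on the faces of $\Lambda$. Suppose that compatible foliations of $S\times V$ are given for the faces $S$. At a point $(p,z)$, each face containing $p$ has a unique distinguished germ $\varphi$ with $\varphi_p=\id$, by ($\ast$). These germs agree on intersections of faces, so they glue to a fiberwise \'etale map near $(p,z)$ in $\Lambda\times V$. Near a point $(p',z')$ where two such maps are defined, they differ on each face by a local isomorphism. This local isomorphism is determined at the parameter $p'$, so it is the same for all faces. Hence the given foliations glue uniquely. Sections of $\widetilde F$ over $\Lambda\times K$ glue by Lemma \ref{lem:tilde} and descent for finite compact covers.

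The pair $(\Delta^k,\Lambda)$ is homeomorphic to $(P,Q\times\{0\})$, where $Q=I^{k-1}$ and $P=Q\times I$. So we must lift a given point of
\[
\cG_B(Q\times\{0\})\times_{\cG_A(Q\times\{0\})}\cG_A(P)
\]
to $\cG_B(P)$. Such a point determines a foliation $\xi_0$ of $Q\times U_B$ and a foliation $\xi_1$ of $P\times U_A$ which agree on $Q\times\{0\}\times U_A$, for some neighborhoods $U_A\subset U_B$ of $A$ and $B$.

Apply Lemma \ref{lem:straighten} to the identity map of $(P\times U_A,\xi_1)$, with $T=Q$ and $C=A$. Pull $\xi_0$ back along $(q,t,z)\mapsto(q,H_{q,t}(z))$. This gives a foliation of $Q\times[0,\eps)\times U_B$ which extends $\xi_0$. After decreasing $\eps$, it agrees with $\xi_1$ on $Q\times[0,\eps)\times U_A'$ for a smaller neighborhood $U'_A$ of $A$. We obtain a foliation $\xi$ of the open neighborhood
\[
O=(Q\times[0,\eps)\times U_B)\cup(P\times U'_A)
\]
of $Z$ which induces the germs of $\xi_0$ and $\xi_1$.

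By Lemma \ref{lem:tilde}, the rest of the given data is a section of $\widetilde F|_O$ over $Z$. After shrinking $O$, it extends to a section $s\in\widetilde F(O,\xi)$. If $f$ is the map of Lemma \ref{lem:gromov}, then $(f^*\xi,f^*s)$ is the required lift.
\end{proof}

\subsection{Proof of Theorem \ref{thm:h}}

\begin{proof}[Proof of Theorem \ref{thm:h}]
If $K\subset M$ is as in Definition \ref{def:tame}, then $\gamma_!F(M)\simeq\gamma_!F(K)\simeq\Pi\cG_K$. So the claim about disjoint unions follows from \eqref{eq:MV} and Lemma \ref{lem:Pi}.

Call a tame manifold, or an admissible compact set, \emph{good} if $\sigma$ is an equivalence on it. The manifolds $\emptyset$ and $\R^n$ are good, and good manifolds are closed under retracts in $\MM$. A compact set with a basis of good neighborhoods is good. We proceed in four steps.

\emph{Step 1.} Let $A$, $B$, $A\cap B$, and $A\cup B$ be admissible compact subsets of a manifold, and suppose that $B$ lies in the hyperplane $\R^{n-1}$ of some chart. If the first three sets are good, so is $A\cup B$. Indeed, \eqref{eq:MV} and Propositions \ref{prop:model} and \ref{prop:Kan} give
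\[
\gamma_!F(A\cup B)\simeq\gamma_!F(A)\times_{\gamma_!F(A\cap B)}\gamma_!F(B).
\]
The same formula holds for $\Map_{/BG}(-,BF)$, because this is a sheaf on $\Man$.

\emph{Step 2.} For $0\leq k<n$, the standard sphere $S^{k-1}\subset\R^k\subset\R^{n-1}$ is good. It is empty for $k=0$. Otherwise it is the union of two hemispheres meeting in $S^{k-2}$, each of which has a basis of neighborhoods isomorphic to $\R^n$. So the claim follows from Step 1 by induction.

\emph{Step 3.} The interior of a compact handlebody $H$ without $n$-handles is good. We use induction on the number of handles. Write $H$ as the union of a smaller handlebody $H_0$, an external collar on $\partial H_0$, and a handle of index $k<n$. Let $D$ be the core of the handle, extended through the collar, so that $D\cap H_0=\partial D$. The coordinates of the handle and a bicollar of $\partial H_0$ give a chart of $\inte H$ in which $D$ is the standard disk $D^k\subset\R^{n-1}$. Thus $D$ is good, and $\partial D$ is good by Step 2. The set $H_0$ is good by the inductive hypothesis. By Step 1, so is $H_0\cup D$. Shrinking the collar and the cocore of the handle gives a nested basis of neighborhoods of $H_0\cup D$ whose inclusions into $\inte H$ are isotopy equivalences. Hence $\inte H$ is good.

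\emph{Step 4.} Every tame open manifold $M$ is good. For $n=1$ this is contained in Step 3, so assume that $n\geq2$. The closure of $M_1$ lies in the interior of a compact handlebody $H\subset M$. This is classical if $r\geq1$ or $n\leq3$. For $r=0$ and $n\geq5$, it follows from the existence of topological handle decompositions (\cite[Essay III]{KS77}, \cite[\S9.1]{FQ90}). For $r=0$ and $n=4$, it holds because open $4$-manifolds are smoothable \cite[\S8.2]{FQ90}.

Let $S$ be the finite set of centers of the $n$-handles of $H$. Then $\inte H\setminus S$ is isomorphic to the interior of a handlebody without $n$-handles, so it is good. Since $M$ is open, no component of $\inte H$ is contained in the compact set $\overline{M_1}$. A compactly supported isotopy of $\inte H$ therefore moves $\overline{M_1}$ off $S$. It follows that the equivalence $M_1\to M$ factors in $\MM$ through $\inte H\setminus S$. So $M$ is a retract of a good manifold.
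\end{proof}

\section{\label{sec:main}Main Result}

We now determine the localization and draw some consequences. The right fibration $\MM^{BF}\to\MM$ is classified by $\Map_{/BG}(-,BF)$. By Theorem \ref{thm:rfib}, the map $\sigma$ therefore defines functors
\[
\Mf^F\to\cL_F\to\MM^{BF}.
\]
For a tame manifold $M$, write $M=M_{\mathrm c}\amalg M_{\mathrm o}$, where $M_{\mathrm c}$ is closed and $M_{\mathrm o}$ is open.

\begin{thm}\label{thm:main}
Let $F$ be a local structure.
\begin{enumerate}
\item The functor $\Mf^F_\open\to\MM^{BF}_\open$ is a localization with respect to the collar inclusions, or equivalently the isotopy equivalences.
\item The localization $\cL_F$ of all of $\Mf^F$ is a right fibration over $\MM$, whose fiber over $M$ is
\[
\Map_{/BG}(M_{\mathrm o},BF)\times\fib\bigl(F(M_{\mathrm c})_{h\Aut(M_{\mathrm c})^\delta}\to B\Aut(M_{\mathrm c})\bigr).
\]
\end{enumerate}
\end{thm}

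\begin{proof}
A manifold which embeds in an open manifold is open. So there is a subpresheaf $F'\subset F$ on $\Mf$ which equals $F$ on open manifolds and is empty elsewhere, and $\Mf^{F'}=\Mf^F_\open$. By Theorem \ref{thm:rfib}, the functor $\cL_{F'}\to\cL_F$ is a map of right fibrations over $\MM$. On cores, it is the inclusion $|\cW_{F'}|\subset|\cW_F|$ of the components lying over open manifolds. Hence $\cL_{F'}$ is the restriction of $\cL_F$ to $\MM_\open$. By Theorem \ref{thm:h}, the map $\cL_{F'}\to\MM^{BF}_\open$ of right fibrations is an equivalence on every fiber. This proves (1).

For (2), Theorems \ref{thm:rfib} and \ref{thm:h} identify the fiber over $M$ with the product $\Map_{/BG}(M_{\mathrm o},BF)\times\gamma_!F(M_{\mathrm c})$. The second factor is the fiber of $|\cW_F|\to\MM^\simeq$ over $M_{\mathrm c}$. An isotopy equivalence with closed source or target is an isomorphism, so this fiber has the stated form.
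\end{proof}

\begin{rem}\label{rem:segal}
The identification of $BF$ with a Haefliger space is due to Segal \cite{Seg78} and Carchedi \cite{Car16}. We recall Carchedi's argument, which applies to every $r$. The functor $F\mapsto BF$ on presheaves preserves colimits. It carries the presheaf represented by $N$ to the classifying space of the poset of open disks in $N$, which is equivalent to $N$ \cite[\S3]{Wei99}. So it inverts open covers and induces a colimit-preserving functor on sheaves. The sheaf of structures defined by an \'etale groupoid $\Gamma'$ is the colimit of the nerve of $\Gamma'$, and each term of the nerve is a colimit of charts. Its classifying space is thus $B\Gamma'$, with the map to $BG$ classifying the normal bundle. For $\Gamma'=\Gamma$, the sheaf is $*$.
\end{rem}

In the remaining applications, we take $F=*$ and write $\cL=\cL_*$. The first one answers part (1) of Question \ref{qst}.

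\begin{cor}\label{cor:iff}
The localization of $\Mf_\open$ with respect to the collar inclusions is $\MM_\open^{B\Gamma}$. The functor $\Mf_\open\to\MM_\open$ is a localization if and only if $r\leq1$. The functor $\Mf\to\MM$ is never a localization.
\end{cor}

\begin{proof}
The first claim follows from Theorem \ref{thm:main} and Remark \ref{rem:segal}. A localization functor is a localization with respect to all the morphisms it inverts, which here are the isotopy equivalences. The fiber of $\MM^{B\Gamma}_\open\to\MM_\open$ over $M$ is the space of sections of a fibration over $M$ with fiber $B\overline\Gamma$, and for $M=\R^n$ it is $B\overline\Gamma$ itself. So the second claim follows from Theorem \ref{thm:known}. For the last claim, the automorphism space of $S^n$ in $\cL$ is the discrete group $\Aut(S^n)^\delta$, whose map to $\pi_0\Aut(S^n)$ is not injective.
\end{proof}

In the smooth case, the discrepancy disappears as the dimension grows. We indicate the dimension by a subscript and form colimits along the functors $-\times\R$.

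\begin{cor}\label{cor:stable}
Let $r=\infty$.
\begin{enumerate}
\item If $M$ is tame, open, and homotopy equivalent to a CW complex of dimension $d$, then $\Map_\cL(M,N)\to\Emb(M,N)$ is $(n+1-d)$-connected for every tame $N$.
\item The functor $\colim_n\Mf_n\to\colim_n\MM_n$ is a localization with respect to the images of the collar inclusions.
\end{enumerate}
\end{cor}

\begin{proof}
Since $\cL\to\MM$ is a right fibration, the fibers of the map in (1) are spaces of paths in $\Map_{/BG}(M,B\Gamma)$. This space is $(n+1-d)$-connected by Theorem \ref{thm:known}(3) and obstruction theory, which proves (1). Localizations commute with filtered colimits, and so do mapping spaces. The manifold $M\times\R^k$ is open for $k\geq1$, and its homotopy type does not depend on $k$. So (1) shows that the functor from the localization of $\colim_n\Mf_n$ to $\colim_n\MM_n$ is fully faithful. It is also essentially surjective.
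\end{proof}

Although closed manifolds prevent $\gamma$ from being a localization, it retains a useful universal property when $r\leq1$.

\begin{cor}[Automatic Coherence]\label{cor:coherence}
Let $r\leq1$ and let $\Phi:\Mf\to\cE$ be a functor into an $\infty$-category.
\begin{enumerate}
\item The space of extensions of $\Phi$ to $\MM$ is empty or contractible.
\item Suppose that the mapping spaces of $\cE$ have abelian fundamental groups, as is the case if $\cE$ is stable. Then $\Phi$ extends to $\MM$ if and only if it carries isotopic embeddings to homotopic morphisms.
\end{enumerate}
\end{cor}

\begin{proof}
Recall that a map $X\to Y$ with acyclic fibers is an epimorphism in the $\infty$-category of spaces, and that a map $X\to X'$ factors through it if and only if it kills the fundamental groups of the fibers \cite{HH79,Rap19}.

By Theorems \ref{thm:main}(2) and \ref{thm:known}(1), the fiber $A_M$ of $\cL\to\MM$ over $M$ is acyclic, and restriction gives an equivalence $A_M\simeq A_{M_{\mathrm c}}$. The fiber of $\Map([k],\cL)\to\Map([k],\MM)$ over a chain ending at $M$ is $A_M$. So these maps form an epimorphism of simplicial spaces, and $\cL\to\MM$ is an epimorphism of $\infty$-categories. So is the localization $\Mf\to\cL$, and (1) follows.

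The condition in (2) is clearly necessary. Suppose that it holds. Then $\Phi$ inverts isotopy equivalences, so it induces a functor on $\cL$. A map $X\to X'$ factors through an epimorphism $X\to Y$ if and only if $X'\to X'\amalg_XY$ is an equivalence, and for simplicial spaces this can be checked levelwise. It thus suffices to show that each homomorphism
\[
\theta_k:\pi_1A_M\to\pi_1\Map([k],\cE)
\]
is trivial.

Let $k=0$. The homomorphism $g\mapsto g\amalg\id_{M_{\mathrm o}}$ induces a section of the equivalence $A_M\to A_{M_{\mathrm c}}$. So the image of $\theta_0$ consists of the classes of $\Phi(g\amalg\id)$, where $g\in\Aut(M_{\mathrm c})$ is isotopic to the identity. These are trivial by hypothesis.

For general $k$, the case $k=0$ shows that $\theta_k$ becomes trivial in $\pi_1((\cE^\simeq)^{k+1})$. The fibers of $\Map([k],\cE)\to(\cE^\simeq)^{k+1}$ are products of mapping spaces of $\cE$, so the image of $\theta_k$ is abelian. Since $A_M$ is acyclic, the group $\pi_1A_M$ is perfect. Hence $\theta_k$ is trivial.
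\end{proof}

\end{document}
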